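\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}\enspace}{\hfill$\square$\par\medbreak}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Mp}{{\mathbb M}_+}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{On Saint-Venant's principle for energy minimizers\\ in increasingly elongated elastic bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove a Saint-Venant principle for energy minimizers in nonlinear elasticity, for stored energies that blow up as the Jacobian tends to zero. In a long beam with clamped lateral surface, or in a beam or layer bonded along part of this surface, every minimizer approaches a stable equilibrium of the cross-section, when there is one, exponentially fast away from the ends. The end deformations may be arbitrarily large and the rate does not depend on them. No equilibrium equation, regularity or strain bound is assumed for the minimizers. A stable equilibrium exists for small body forces. For large body forces, we show that convergence to the cross-section problem can fail, and we identify the limit problem for the averaged displacements.
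\end{abstract}

\section{Introduction}

This article deals with the ``$\ell\to+\infty$'' problem for nonconvex vectorial energies, and primarily for those of nonlinear hyperelasticity. The general question goes back to Chipot and Rougirel \cite{CR}, see also \cite{Chipot}. It asks whether the solution of a problem posed in a long cylinder, with data that do not vary along the cylinder, approaches the solution of the corresponding problem on the cross-section.

Here is a model case. Let $\omega\subset\R^2$ be a disk and fill $\Omega_\ell={]-}\ell,\ell[\times\omega$ with the material whose stored energy is
$$
W(F)=\sum_{i=1}^3\Bigl(\frac{\lambda_i(F)^4-1}{4}-\ln\lambda_i(F)\Bigr)\ \text{ if }\det F>0,\qquad W(F)=+\infty\ \text{ otherwise},
$$
where $\lambda_i(F)$ are the singular values of $F$. We clamp the lateral surface, apply a body force that depends only on $(x_2,x_3)$, and impose large deformations on both ends. The total energy has minimizers by Ball's theorem \cite{Ball77}. One expects them to forget the end conditions within a distance that does not depend on $\ell$. This is a form of Saint-Venant's principle.

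In linearized elasticity, the exponential decay of end effects was proved by Toupin \cite{Toupin}, see \cite{FKP} for laterally constrained cylinders and \cite{HK83} for a survey. The nonlinear results, such as \cite{BR,HK81,HP,KP,Mielke}, are about solutions of the equilibrium equations. They assume small strains, special kinematics, or additional inequalities on the stress. They do not apply to the above minimizers, since the existence theory provides neither the weak equilibrium equations nor pointwise bounds on the strain, see \cite{Ball02}. When all the data are small, Zhang \cite{Zhang} identified the minimizers of certain polyconvex energies with the smooth solutions given by the implicit function theorem, but this is not available for large end deformations.

Proofs that use only minimality were given for convex energies by Chipot, Mojsic and Roy \cite{CMR} and by Le Dret and Mokrane \cite{LM}. The latter authors were motivated by nonlinear elasticity and Saint-Venant's principle. They left the nonconvex vectorial case open, and pointed out that even the form of the limit problem was unclear. We address both questions.

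Our results are as follows. The body is $\Omega_\ell=\{x'\in\R^r;|x'|<\ell\}\times\omega$ with $\omega\subset\R^{n-r}$. We say that a smooth equilibrium $u_\infty$ of the cross-section is stable if every perturbation $v$ with bounded support raises the energy by at least a fixed multiple of $\int D[v]$. The density $D[v]$, defined in \eqref{defD}, controls both the $W^{1,p}$ distance to $u_\infty$ and the singular part of the energy. The main result, Theorem \ref{main}, states that if $u_\infty$ is stable, then \emph{every} minimizer $u_\ell$ satisfies
$$
\int_{\Omega_t}D[u_\ell]\,dx\le e^{-\alpha(\ell-L-t)}\qquad\text{for }0<t\le\ell-L.
$$
The rate $\alpha>0$ is independent of the end data, whose size only enters through the width $L$ of a boundary layer. The theorem covers energies that are infinite for $\det F\le0$, including Ogden materials with exponent $p>n$, in two geometries. The first is a beam clamped on its whole lateral surface. The second is a body bonded along part of this surface and free elsewhere, such as a layer on a rigid substrate or a beam attached along an arbitrarily narrow strip. For energies with polynomial growth, the theorem holds for all $r$ and all Lipschitz cross-sections. Stability is proved for small body forces, and also for arbitrary homogeneous prestrains of a clamped Ogden material.

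Some restriction on the body force is necessary. For every energy in our singular class, we exhibit a load under which the two halves of a layer exchange their positions on average. The minimizers then stay away from all the deformations that are admissible for the cross-section problem. For arbitrary loads, the averaged displacements converge along subsequences to minimizers of a relaxed convex functional. The relaxation step whose possibility was raised in \cite{LM} thus does occur.

The main difficulty is that the usual test-function $\rho u_\ell+(1-\rho)u_\infty$ may have infinite energy. We use conjugation instead. We write $u_\ell=u_\infty\circ g$ and replace $g$ by $\Theta\circ g\circ\Theta^{-1}$. In the clamped beam, $\Theta$ compresses a half-cylinder into a cone of bounded length. In the bonded body, it pushes the perturbation out through the free surface. Both operations preserve the sign of the Jacobian, and their cost is linear in $D[u_\ell]$. Shrinking a homeomorphism by conjugation is an idea from topology, due to Alexander \cite{Alexander} and used with bounded distortion by Sullivan \cite{Sullivan}. Compositions are a known way of respecting the determinant constraint, see \cite{Ball02,CD}, and a different cut-off for planar bi-Lipschitz maps can be found in \cite{BK}. The use of two complementary test-functions is borrowed from \cite{CMR,LM}.

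The last section describes a few extensions and the cases we cannot treat, the most important of which is that of an entirely free lateral surface.

\section{Statement of the problem}

Let $1\le r\le n-1$ and write $x=(x',x'')\in\R^r\times\R^{n-r}$. Let $\omega\subset\R^{n-r}$ be a bounded, connected, Lipschitz open set and $\gamma$ a nonempty relatively open subset of $\partial\omega$. We set
$$
B_\ell=\{x';|x'|<\ell\},\quad\Omega_\ell=B_\ell\times\omega,\quad\Omega_\infty=\R^r\times\omega,\quad\Gamma=\R^r\times\gamma.
$$
The body is clamped on $\Gamma$ and the rest of its lateral surface is free. Functions of $x''$ are also regarded as functions of $x$. We let $V$ be the space of $z\in W^{1,p}(\omega;\R^n)$ that vanish on $\gamma$. Poincar\'e's inequality holds in $V$ with exponents $2$ and $p$.

The stored energy $W\colon\R^{n\times n}\to[0,+\infty]$ is continuous. It is finite and of class $C^\infty$ on $\Mp=\{F;\det F>0\}$, and
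\begin{equation}\label{coercive}
W(F)\ge\Lambda^{-1}|F|^p-\Lambda
\end{equation}
for some $p\ge2$ and $\Lambda\ge1$. We call $W$ \emph{singular} if $p>n$, $W=+\infty$ outside $\Mp$, and there exists $q\ge0$ such that
\begin{equation}\label{mult}
1+W(AFB)\le\Lambda K^q(1+W(F))
\end{equation}
for all $K\ge1$ and $A,F,B\in\Mp$ with $|A^{\pm1}|\le K$ and $|B^{\pm1}|\le K$.

Singular energies include the Ogden materials, see \cite{Ciarlet}, given on $\Mp$ by
\begin{equation}\label{ogden}
W(F)=\sum_ia_i\Phi_{p_i}(F)+\sum_jb_j\Phi_{q_j}(\cof F)+c(\det F-1)^2,
\end{equation}
where $\Phi_s(F)=\sum_{k=1}^n\bigl(\frac1s(\lambda_k(F)^s-1)-\ln\lambda_k(F)\bigr)$, the sums are finite, $a_i>0$, $b_j,c\ge0$, $p_i,q_j\ge1$ and $p=p_1>n$. Indeed, $\Phi_s\ge0$ and $1+\Phi_s(F)$ is comparable to $1+|F|^s+|\ln\det F|$, which gives \eqref{coercive} and \eqref{mult}. These energies are polyconvex, frame-indifferent and isotropic. Since the second derivative of $\lambda\mapsto\lambda^p/p-\ln\lambda$ is at least $1$, they also satisfy
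\begin{equation}\label{natural}
W(I)=0,\qquad W(F)\ge c_W\dist^2(F,SO(n)),
\end{equation}
with $c_W>0$. Condition \eqref{natural} is only assumed where we say so.

We consider the following three cases.
\begin{itemize}
\item[(A)] \emph{Clamped beam.} $W$ is singular, $r=1$, $\gamma=\partial\omega$, and $s\omega\subset\omega$ for $0<s\le1$.
\item[(B)] \emph{Bonded body.} $W$ is singular and $r$ is arbitrary. We have $0\notin\overline\omega$, each half-line issuing from $0$ meets $\omega$ in a connected or empty set, and $\gamma=\widetilde\omega\cap\partial\omega$, where $\widetilde\omega=\bigcup_{0<s\le1}s\omega$.
\item[(C)] \emph{Polynomial growth.} $W(F)\le\Lambda(1+|F|^p)$ for all $F$, and $r$, $\omega$, $\gamma$ are arbitrary.
\end{itemize}
Examples of (B) are the layer $\omega={]}1,2[$ with $\gamma=\{1\}$, a tube bonded to a rigid core, and a disk $\omega$ with $\gamma$ the arc that is visible from the origin. This arc is as short as we wish when the origin is close to the disk.

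Given a body force $f\in L^{p'}(\omega;\R^n)$, $\frac1p+\frac1{p'}=1$, problem ${\cal P}_\ell$ consists in minimizing
$$
J_\ell(v)=\int_{\Omega_\ell}\bigl[W(\nabla v)-f(x'')\cdot(v-x)\bigr]\,dx
$$
among the $v\in W^{1,p}(\Omega_\ell;\R^n)$ that satisfy $v(x)=x$ on $\Gamma$ and have a prescribed trace on the ends $\partial B_\ell\times\omega$. We denote it by ${\cal P}^0_\ell$ when this trace is the identity, which for $\gamma=\partial\omega$ is the boundary condition of \cite{LM}. If $W$ is polyconvex, $p>n$ and some competitor has finite energy, then minimizers exist \cite{Ball77}. The cross-section problem ${\cal P}_\infty$ consists in minimizing over $V$ the functional
$$
J_\infty(z)=\int_\omega\bigl[W(I+\nabla z)-f\cdot z\bigr]\,dx''.
$$

A \emph{regular equilibrium} is an orientation-preserving diffeomorphism of $\R^n$ of the form $u_\infty(x)=x+w(x'')$, where $w\in C^2_c(\R^{n-r};\R^n)$ vanishes on $\gamma$ and
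\begin{equation}\label{equil}
\int_\omega W'(\nabla u_\infty):\nabla z\,dx''=\int_\omega f\cdot z\,dx''\quad\text{for all }z\in V.
\end{equation}
Given such a $u_\infty$, we introduce the two densities
\begin{align}
D[v]&=|v-u_\infty|^2+\min\{1,|\nabla(v-u_\infty)|^2\}\bigl(1+W(\nabla v)\bigr),\label{defD}\\
E[v]&=W(\nabla v)-W(\nabla u_\infty)-W'(\nabla u_\infty):\nabla(v-u_\infty).\nonumber
\end{align}
Let ${\cal A}$ be the set of $v$ such that $v-u_\infty\in W^{1,p}(\Omega_\infty;\R^n)$ has bounded support and vanishes on $\Gamma$, and $D[v]\in L^1(\Omega_\infty)$. We say that $u_\infty$ is \emph{stable} if there exists $c_0>0$ such that
\begin{equation}\label{stable}
{\cal E}(v):=\int_{\Omega_\infty}E[v]\,dx\ge c_0\int_{\Omega_\infty}D[v]\,dx\quad\text{for all }v\in{\cal A}.
\end{equation}
Sufficient conditions for this are given in Section 4.

The end conditions will be given as the trace of some $u_0\in{\cal A}$, which may depend on $\ell$. We extend all competitors, and in particular the minimizers $u_\ell$, by $u_0$ outside $\Omega_\ell$. The size of the data is measured by a number $M\ge2$ such that
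\begin{equation}\label{data}
\int_{\Omega_\infty}D[u_0]\,dx\le M.
\end{equation}
No smallness is required. For instance, when $r=1$, we may take any two orientation-preserving bi-Lipschitz homeomorphisms of $\overline\Omega_\infty$ that are the identity on $\Gamma$ and outside a bounded set, translate them to the two ends, and compose $u_\infty$ with them. Then $M$ does not depend on $\ell$.

In the sequel, $C$ denotes constants that depend only on $n$, $r$, $W$, $\omega$, $\gamma$, $f$ and $u_\infty$.

\section{Preliminary estimates}

Throughout this section, $u_\infty$ is a regular equilibrium. Its first and second derivatives are bounded, and so are those of its inverse. For $u\in{\cal A}$, we set
$$
g=u_\infty^{-1}\circ u,\qquad\mu(x)=|g(x)-x|\le C|u(x)-u_\infty(x)|,\qquad H=\nabla(u-u_\infty).
$$
The range of $\nabla u_\infty$ is compact, and we fix $\delta\in{]}0,1]$ such that its closed $\delta$-neighborhood is contained in $\Mp$. Thus
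\begin{equation}\label{dicho}
\begin{cases}
W(\nabla u)\le C\text{ and }|H|^2\le D[u]&\text{where }|H|\le\delta,\\
1+W(\nabla u)\le\delta^{-2}D[u]&\text{where }|H|>\delta.
\end{cases}
\end{equation}
We begin with what the density $D$ controls.

\begin{lemma}\label{basic}
For all $u\in{\cal A}$, we have $|E[u]|+|H|^2+|H|^p\le CD[u]$ a.e. If $p>n$, there exists $c_1\ge1$ such that
\begin{equation}\label{morrey}
\mu(x)^p\le c_1\int_{(x'+B_1)\times\omega}D[u]\,dy\quad\text{for all }x\in\Omega_\infty.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{dicho}, using Taylor's formula where $|H|\le\delta$ and \eqref{coercive} elsewhere. The second then follows from the inequalities of Poincar\'e and Morrey.
\end{proof}

Next comes a global bound for minimizers.

\begin{lemma}\label{global}
Every minimizer $u_\ell$ of ${\cal P}_\ell$ minimizes ${\cal E}$ among the elements of ${\cal A}$ that equal $u_0$ outside $\Omega_\ell$. If $u_\infty$ is stable, there exists $c_2\ge1$ such that
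\begin{equation}\label{coarse}
\int_{\Omega_\infty}D[u_\ell]\,dx\le c_2M.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in{\cal A}$ equal $u_0$ outside $\Omega_\ell$ and set $\varphi=v-u_\ell$. Since $W'(\nabla u_\infty)$ does not depend on $x'$, the $x'$-derivatives of $\varphi$ do not contribute to $\int_{\Omega_\infty}W'(\nabla u_\infty):\nabla\varphi\,dx$. By \eqref{equil} applied to $\varphi(x',\cdot)$, this integral equals $\int_{\Omega_\infty}f\cdot\varphi\,dx$. Hence ${\cal E}(v)-{\cal E}(u_\ell)=J_\ell(v)-J_\ell(u_\ell)\ge0$. In particular, ${\cal E}(u_\ell)\le{\cal E}(u_0)\le CM$, and \eqref{stable} gives \eqref{coarse}.
\end{proof}

Our main estimate will have a nonlocal right-hand side, so we need a variant of the usual hole-filling iteration. We write $d_t(x)=\bigl||x'|-t\bigr|$.

\begin{lemma}\label{iteration}
Let $h\in L^1(\Omega_\infty)$ be nonnegative, $b,K\ge1$ and $0<t_0\le T$. Suppose that
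$$
\int_{\Omega_t}h\,dx\le K\int_{\Omega_\infty}e^{-d_t/b}h\,dx\quad\text{for all }t\in[t_0,T].
$$
Then, with $\alpha=1/(8Kb)$,
$$
\int_{\Omega_{t_0}}h\,dx\le2e^{-\alpha(T-t_0)}\int_{\Omega_\infty}h\,dx.
$$
\end{lemma}

\begin{proof}
Let $\pi(x)$ be the point of $[t_0,T]$ closest to $|x'|$ and $X=\int_{\Omega_\infty}e^{-\alpha\pi}h\,dx$. We multiply the hypothesis by $\alpha e^{-\alpha t}$ and integrate over $[t_0,T]$. The left-hand side becomes $X-e^{-\alpha T}\int_{\Omega_\infty}h\,dx$. Since $d_t\ge|\pi-t|$ and $\alpha\le1/(2b)$, we have
$$
\int_{t_0}^Te^{-\alpha t}e^{-d_t/b}\,dt\le e^{-\alpha\pi}\int_\R e^{-|\pi-t|/(2b)}\,dt=4be^{-\alpha\pi}.
$$
The right-hand side is therefore at most $4Kb\alpha X=X/2$. It follows that $X\le2e^{-\alpha T}\int_{\Omega_\infty}h\,dx$, and we conclude because $\pi=t_0$ on $\Omega_{t_0}$.
\end{proof}

We now estimate the effect of a conjugation. The estimate is linear in $D[u]$, and it does not depend on the factor $s$ by which $\Theta$ contracts.

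\begin{lemma}\label{conj}
Let $W$ be singular, $u\in{\cal A}$, and $\Theta$ a smooth orientation-preserving diffeomorphism from $\R^n$ onto an open subset of $\R^n$. Define $v=u_\infty\circ\Theta\circ g\circ\Theta^{-1}$ on $\Theta(\Omega_\infty)$. The following holds for almost all $x\in\Omega_\infty$. If $K\ge1$ and $0<s\le1$ are such that
\begin{equation}\label{distortion}
|\nabla\Theta|+|\nabla^2\Theta|\le Ks,\qquad|(\nabla\Theta)^{-1}|\le K/s
\end{equation}
on the segment $[x,g(x)]$, then
$$
D[v](\Theta(x))\le CK^{q+6}D[u](x).
$$
\end{lemma}

\begin{proof}
Let $y=\Theta(x)$ and
$$
A(\xi)=s^{-1}\nabla u_\infty(\Theta(\xi))\,\nabla\Theta(\xi)\,\nabla u_\infty(\xi)^{-1},\qquad B=s\nabla\Theta(x)^{-1}.
$$
These matrices belong to $\Mp$. We have $|B^{\pm1}|\le K$, and on the segment, $|A^{\pm1}|\le CK$ and $|\nabla A|\le CK^2$. By the chain rule,
$$
\nabla v(y)=A(g(x))\nabla u(x)B,\qquad\nabla u_\infty(y)=A(x)\nabla u_\infty(x)B.
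$$
Together with \eqref{mult}, this gives
\begin{align*}
|v(y)-u_\infty(y)|&\le CK\mu(x),\\
|\nabla(v-u_\infty)(y)|&\le CK^3\bigl(|H(x)|+\mu(x)\bigr),\\
1+W(\nabla v(y))&\le CK^q\bigl(1+W(\nabla u(x))\bigr).
\end{align*}
Recall that $\mu^2\le CD[u]$. If $|H(x)|>\delta$, the result follows from the first and third lines and \eqref{dicho}. If $|H(x)|\le\delta$, the third line is bounded by $CK^q$, and the result follows from the first two.
\end{proof}

The following theorem provides the test-functions. In cases (A) and (B), we set $\kappa=2q+12$.

\begin{theorem}\label{cutoff}
Assume (A), (B) or (C). Let $u\in{\cal A}$, $b\ge1$, $t>4b$ and $S=\Omega_{t+4b}\setminus\Omega_{t-4b}$. In cases (A) and (B), assume in addition that
\begin{equation}\label{displacement}
\mu\le b+d_t/\kappa\quad\text{in }\Omega_\infty.
\end{equation}
Then there exist $v_1,v_2\in{\cal A}$ such that
\begin{equation}\label{complementary}
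(v_1,v_2)=(u,u_\infty)\text{ in }\Omega_{t-4b},\qquad(v_1,v_2)=(u_\infty,u)\text{ outside }\Omega_{t+4b},
\end{equation}
and
\begin{equation}\label{cost}
\int_S\bigl(D[v_1]+D[v_2]\bigr)\,dx\le C_b\int_{\Omega_\infty}e^{-d_t/b}D[u]\,dx.
\end{equation}
The constant $C_b$ is independent of $u$ and $t$. In cases (B) and (C), it is also independent of $b$.
\end{theorem}

\begin{proof}
We will use several times that
\begin{equation}\label{trivial}
\int_SD[u]\,dx\le e^4\int_{\Omega_\infty}e^{-d_t/b}D[u]\,dx.
\end{equation}

\emph{Case (A).} We extend $g$ by the identity outside $\Omega_\infty$. It is then a continuous map in $W^{1,p}_{\rm loc}(\R^n;\R^n)$, equal to the identity outside some $\Omega_R$.

Fix a smooth nonincreasing function $\sigma$ with $\sigma(\tau)=1$ for $\tau\le0$ and $\sigma(\tau)=e^{-\tau}$ for $\tau\ge1$. It is comparable to $e^{-\tau_+}$, its first two derivatives are bounded by $C\sigma$, and $\theta=\int_0^{+\infty}\sigma\,d\tau<2$. For $a=t$ or $a=-t$, we define
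$$
\Theta(x)=\Bigl(a+\int_0^{x_1-a}\sigma(\tau)\,d\tau,\ \sigma(x_1-a)\,x''\Bigr).
$$
This is a diffeomorphism from $\R^n$ onto the half-space $\{y_1<a+\theta\}$, with Jacobian $\sigma(x_1-a)^n$. It is the identity on $\{x_1\le a\}$, and $\Theta(\Omega_\infty)\subset\Omega_\infty$ because $\omega$ is starshaped.

The map $\Theta\circ g\circ\Theta^{-1}$ is the identity outside $\Theta(\Omega_R)$, which is relatively compact in the half-space. Its extension $\widetilde g$ by the identity thus belongs to $W^{1,p}_{\rm loc}(\R^n;\R^n)$ and is the identity outside $\Omega_\infty$. We set $v_a^+=u_\infty\circ\widetilde g$.

Since $d_t(x)\le|x_1-a|$, hypothesis \eqref{displacement} implies that
\begin{equation}\label{mua}
\mu(x)\le b+|x_1-a|/\kappa.
\end{equation}
If $x_1\le a-2b$, then $\mu(x)\le a-x_1$, so that both $x$ and $g(x)$ lie in $\{x_1\le a\}$ and $\widetilde g(x)=g(x)$. Therefore
$$
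v_a^+=u\ \text{ for }x_1\le a-2b,\qquad v_a^+=u_\infty\ \text{ for }x_1\ge a+2.
$$

Let us estimate the energy in between. For all $\xi\in\R^n$,
$$
|\nabla\Theta(\xi)|+|\nabla^2\Theta(\xi)|\le C(1+|\xi''|)\sigma(\xi_1-a),\qquad|\nabla\Theta(\xi)^{-1}|\le C\frac{1+|\xi''|}{\sigma(\xi_1-a)}.
$$
If $x\in\Omega_\infty$ and $|\xi-x|\le\mu(x)$, then $1+|\xi''|\le Ce^{\mu(x)}$. Moreover, the ratio $\sigma(\xi_1-a)/\sigma(x_1-a)$ and its inverse are at most $Ce^{\mu(x)}$. Hence \eqref{distortion} holds with $s=\sigma(x_1-a)$ and $K=Ce^{2\mu(x)}$, and Lemma \ref{conj} yields
$$
D[v_a^+](\Theta(x))\le Ce^{\kappa\mu(x)}D[u](x).
$$
We have $D[v_a^+]=0$ a.e.\ outside $\Theta(\Omega_\infty)$, and $(x_1-a)_+\ge|x_1-a|-2b$ when $x_1>a-2b$. Changing variables and using \eqref{mua}, we obtain
\begin{align}
\int_{\Omega_\infty\cap\{y_1>a-2b\}}D[v_a^+]\,dy&\le C\int_{\Omega_\infty\cap\{x_1>a-2b\}}e^{\kappa\mu}e^{-n(x_1-a)_+}D[u]\,dx\nonumber\\
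&\le Ce^{(\kappa+2n)b}\int_{\Omega_\infty}e^{-(n-1)|x_1-a|}D[u]\,dx.\label{cone}
\end{align}
In particular, $v_a^+\in{\cal A}$. The last weight is at most $e^{-d_t/b}$.

Reversing the direction of the $x_1$-axis in the definition of $\Theta$, we likewise obtain $v_a^-\in{\cal A}$, equal to $u$ for $x_1\ge a+2b$ and to $u_\infty$ for $x_1\le a-2$, with the corresponding estimate. We now set
$$
v_1=\begin{cases}v_{-t}^-&\text{for }x_1\le0,\\ v_t^+&\text{for }x_1\ge0,\end{cases}\qquad
v_2=\begin{cases}v_{-t}^+&\text{for }x_1\le0,\\ v_t^-&\text{for }x_1\ge0.\end{cases}
$$
Near $x_1=0$, both pieces of $v_1$ equal $u$ and both pieces of $v_2$ equal $u_\infty$. Thus $v_1,v_2\in{\cal A}$ and \eqref{complementary} holds. Estimate \eqref{cost} follows from \eqref{cone} and \eqref{trivial}.

\medskip
\emph{Case (B).} Let $U=\widetilde\omega\setminus\omega$, which contains $\gamma$. If a half-line issuing from $0$ meets $\omega$ in $]\tau_1,\tau_2[$, it meets $\widetilde\omega$ in $]0,\tau_2[$ and $U$ in $]0,\tau_1]$. Hence $x''\mapsto e^{-\tau}x''$ maps each of $\widetilde\omega$ and $U$ into itself for $\tau\ge0$. Since $0\notin\overline\omega$, there exists $\tau_0>0$ such that $e^{-\tau_0}\widetilde\omega\subset U$. We extend $g$ by the identity on $\R^r\times U$. As $g$ is the identity on $\Gamma$, the function $g(x)-x$ is then continuous and in $W^{1,p}(\R^r\times\widetilde\omega;\R^n)$.

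Let $\phi_\tau$ be the flow of a smooth, compactly supported vector field on $\R^{n-r}$ that equals $-x''$ on a ball centered at $0$ and containing $\overline\omega$. Fix a smooth function $\chi\colon\R\to[0,1]$, equal to $0$ on $]-\infty,-1]$ and to $1$ on $[1,+\infty[$, and set
$$
\rho_1(x')=\chi(|x'|-t),\qquad\rho_2=1-\rho_1,\qquad\Psi_i(x)=\bigl(x',\phi_{\tau_0\rho_i(x')}(x'')\bigr).
$$
Each $\Psi_i$ is an orientation-preserving diffeomorphism of $\R^n$, and the first two derivatives of $\Psi_i^{\pm1}$ are bounded independently of $t$. It maps each of $\R^r\times\widetilde\omega$ and $\R^r\times U$ into itself. We may thus define on $\R^r\times\widetilde\omega$
$$
v_i=u_\infty\circ\Psi_i^{-1}\circ g\circ\Psi_i.
$$

We have $v_i(x)=u_\infty(x)$ whenever $\Psi_i(x)\in\R^r\times U$. This is the case on $\Gamma$, and wherever $\rho_i=1$. Suppose now that $x\in\Omega_\infty$, $d_t(x)\ge4b$ and $\rho_i(x')=0$. By \eqref{displacement}, $\mu(x)\le d_t(x)-1$, so that $\rho_i$ also vanishes at $g(x)$. Then $\Psi_i$ fixes both $x$ and $g(x)$, and $v_i(x)=u(x)$. This proves \eqref{complementary}.

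Finally, we apply Lemma \ref{conj} with $\Theta=\Psi_i^{-1}$, $s=1$ and $K=C$. Since $\Psi_i$ preserves $x'$ and $D[v_i]=0$ a.e.\ in $\Omega_\infty\setminus\Psi_i^{-1}(\Omega_\infty)$, we obtain $\int_SD[v_i]\,dx\le C\int_SD[u]\,dx$. Thus $v_i\in{\cal A}$, and \eqref{cost} follows from \eqref{trivial}.

\medskip
\emph{Case (C).} With the same $\rho_i$, we take $v_i=(1-\rho_i)u+\rho_iu_\infty$. By the growth condition,
$$
D[v_i]\le C\bigl(|u-u_\infty|^2+|u-u_\infty|^p+|H|^2+|H|^p\bigr).
$$
Poincar\'e's inequality on the cross-sections and Lemma \ref{basic} again give $\int_SD[v_i]\,dx\le C\int_SD[u]\,dx$.
\end{proof}

We deduce a Caccioppoli inequality for minimizers.

\begin{corollary}\label{caccio}
Assume (A), (B) or (C), and that $u_\infty$ is stable. Let $u_\ell$ be a minimizer of ${\cal P}_\ell$, $b\ge1$ and $4b<t\le\ell-4b$. In cases (A) and (B), assume that $u_\ell$ satisfies \eqref{displacement}. Then
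$$
\int_{\Omega_t}D[u_\ell]\,dx\le K_b\int_{\Omega_\infty}e^{-d_t/b}D[u_\ell]\,dx,
$$
where $K_b=C(1+C_b)\ge1$.
\end{corollary}

\begin{proof}
Let $v_1$ and $v_2$ be given by Theorem \ref{cutoff} for $u=u_\ell$. Since $v_2=u_\ell$ outside $\Omega_\ell$, we have ${\cal E}(u_\ell)\le{\cal E}(v_2)$ by Lemma \ref{global}. Outside $S$, we have $E[v_1]+E[v_2]=E[u_\ell]$. Applying \eqref{stable} to $v_1$ and then Lemma \ref{basic}, we find
\begin{align*}
c_0\int_{\Omega_{t-4b}}D[u_\ell]\,dx\le{\cal E}(v_1)&\le{\cal E}(v_1)+{\cal E}(v_2)-{\cal E}(u_\ell)\\
&\le C\int_S\bigl(D[v_1]+D[v_2]+D[u_\ell]\bigr)\,dx.
\end{align*}
We conclude with \eqref{cost} and \eqref{trivial}.
\end{proof}

\section{Identification of the limit when $\ell\to+\infty$}

We first describe what happens for an arbitrary load. In this section, none of (A), (B), (C) is needed, and the first two theorems do not involve $u_\infty$.

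For a bounded open set $O\subset\R^r$, let
$$
m(O,f)=\inf\int_{O\times\omega}\bigl[W(I+\nabla\varphi)-f\cdot\varphi\bigr]\,dx,
$$
where $\varphi\in W^{1,p}(\Omega_\infty;\R^n)$ vanishes on $\Gamma$ and outside $O\times\omega$. By \eqref{coercive} and Poincar\'e's inequality, $-C|O|\le m(O,f)\le W(I)|O|$. We define
$$
e(f)=\inf_{k>0}k^{-r}m({]}0,k[^r,f),\qquad{\cal F}(z)=\sup_{h\in L^{p'}(\omega;\R^n)}\Bigl\{e(h)+\int_\omega h\cdot z\,dx''\Bigr\}.
$$
The first formula is the analog of the cell formula of nonconvex homogenization \cite{Muller}, and the next result uses standard subadditivity and duality arguments.

\begin{theorem}\label{relaxed}
Let $u_\ell$ be minimizers of ${\cal P}^0_\ell$. Then $J_\ell(u_\ell)/|B_\ell|\to e(f)$. The averages $z_\ell=|B_\ell|^{-1}\int_{B_\ell}(u_\ell-x)\,dx'$ are bounded in $V$, and each of their weak limit points minimizes the convex functional ${\cal F}(z)-\int_\omega f\cdot z\,dx''$ over $V$, with minimum value $e(f)$.
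\end{theorem}

\begin{proof}
The quantity $m(O,f)$ is invariant under translations of $O$. If $O_1,\dots,O_j$ are disjoint open subsets of $O$, adding test-functions shows that
$$
m(O,f)\le\sum_im(O_i,f)+W(I)\bigl|O\setminus\textstyle\bigcup_iO_i\bigr|.
$$
Let $\eta>0$ and choose $k$ such that $k^{-r}m({]}0,k[^r,f)\le e(f)+\eta$. We fill $B_\ell$ with cubes of side $k$ up to a set of measure $o(\ell^r)$, and get $m(B_\ell,f)\le(e(f)+\eta)|B_\ell|+o(\ell^r)$. Filling ${]-}\ell,\ell[^r\setminus B_\ell$ in the same way gives
$$
e(f)(2\ell)^r\le m(B_\ell,f)+(e(f)+\eta)\bigl((2\ell)^r-|B_\ell|\bigr)+o(\ell^r).
$$
Since $\eta$ is arbitrary and $J_\ell(u_\ell)=m(B_\ell,f)$, the first assertion follows.

By coerciveness, $\int_{\Omega_\ell}|\nabla u_\ell|^p\,dx\le C\ell^r$, so that $z_\ell$ is bounded in $V$ by Jensen's inequality. Let $z$ be a weak limit point. For all $h$, using $u_\ell-x$ as a test-function, we have
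$$
m(B_\ell,h)\le m(B_\ell,f)+|B_\ell|\int_\omega(f-h)\cdot z_\ell\,dx''.
$$
In the limit, $e(h)+\int_\omega h\cdot z\,dx''\le e(f)+\int_\omega f\cdot z\,dx''$. Hence ${\cal F}(z)-\int_\omega f\cdot z\,dx''\le e(f)$. The reverse inequality holds for every element of $V$, by the definition of ${\cal F}$.
\end{proof}

This limit problem is in general not ${\cal P}_\infty$. The mechanism in the following example is akin to the elastic Rayleigh--Taylor instability \cite{Mora}.

\begin{theorem}\label{breaking}
Let $W$ be any singular energy, $r=n-1$, $\omega={]}1,2[$, and $\gamma=\{1\}$ or $\gamma=\{1,2\}$. Let $f=\tau\zeta(x_n)e_n$, where $\zeta=1$ on $]1,\frac32[$ and $\zeta=-1$ on $]\frac32,2[$. For $\tau$ large enough, we have $e(f)<\inf_VJ_\infty$, and minimizers $u_\ell$ of ${\cal P}^0_\ell$ satisfy
$$
\liminf_{\ell\to+\infty}\ \inf_{z\in V,\ J_\infty(z)<+\infty}\ \frac1{|\Omega_\ell|}\int_{\Omega_\ell}|u_\ell(x)-x-z(x_n)|\,dx\ge\frac1{10}.
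$$
\end{theorem}

\begin{proof}
Let $P_\ell(v)$ be the mean value of $\zeta\,v\cdot e_n$ over $\Omega_\ell$. Since $\int_1^2\zeta x_n\,dx_n=-\frac14$,
\begin{equation}\label{split}
\frac{J_\ell(v)}{|\Omega_\ell|}=\frac1{|\Omega_\ell|}\int_{\Omega_\ell}W(\nabla v)\,dx-\tau P_\ell(v)-\frac\tau4.
\end{equation}
If $v=x+z(x_n)$ has finite energy, then $\partial_nv_n=\det\nabla v>0$ a.e. Hence $P_\ell(v)\le0$ and $J_\infty(z)\ge-\tau/4$.

We now turn most of the cube $Q={]}0,1[^{n-1}\times\omega$ upside down. Let $\bar x$ be its center and let $Y\colon Q\to\R^n$ be the diffeomorphism with components $\tan(\pi(x_i-\bar x_i))$. Let $R_k$ rotate each $y\in\R^n$ in the $(y_1,y_n)$-plane by an angle that is a smooth function of $|y|$, equal to $\pi$ for $|y|\le k$ and to $0$ for $|y|\ge k+1$. Then $\psi=Y^{-1}\circ R_k\circ Y$ is a smooth orientation-preserving diffeomorphism of $Q$, equal to the identity near $\partial Q$. Moreover, $\psi_n=3-x_n$ where $|Y|\le k$. Thus $\int_Q\zeta\psi_n\,dx\to\frac14$ as $k\to+\infty$, and we fix $k$ so that this integral is at least $\frac15$.

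For $\tau>10\int_QW(\nabla\psi)\,dx$, the test-function $\psi-x$ gives
$$
e(f)\le\frac\tau{10}-\frac\tau5-\frac\tau4\le\inf_VJ_\infty-\frac\tau{10}.
$$
By Theorem \ref{relaxed}, \eqref{split} and $W\ge0$, we also have $\liminf P_\ell(u_\ell)\ge\frac1{10}$. The last assertion follows, since $P_\ell(u_\ell)-P_\ell(v)$ is at most the mean value of $|u_\ell-v|$.
\end{proof}

The strict inequality also occurs for finite polyconvex energies. Take $W(F)=|F|^p+\frac\tau2(\det F)_-$ with $p>n$. The energy of $\psi$ does not depend on $\tau$. For $v=x+z(x_n)$, an integration by parts gives $P_\ell(v)\le\frac12\int_1^2(\partial_nv_n)_-\,dx_n$, so that $J_\infty\ge-\tau/4$ still holds. Hence $e(f)<\min_VJ_\infty$ for large $\tau$, although $J_\infty$ is strictly convex.

We now show that nothing of the kind happens for small loads. We use the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}: if $Q$ is a bounded, connected, Lipschitz open set and $y\in H^1(Q;\R^n)$, there exists $R\in SO(n)$ such that $\|\nabla y-R\|_{L^2(Q)}\le C(Q)\|\dist(\nabla y,SO(n))\|_{L^2(Q)}$. The argument is in the spirit of \cite{DNP,Zhang}.

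\begin{theorem}\label{small}
Assume \eqref{natural}. There exists $\varepsilon>0$ such that every regular equilibrium with $|\nabla w|\le\varepsilon$ in $\omega$ is stable, and $w$ is then the unique solution of ${\cal P}_\infty$. Such an equilibrium exists if $f=0$. It also exists if $\omega$ is of class $C^\infty$, $\gamma$ is a union of connected components of $\partial\omega$, and $f$ is small enough in $C^{0,\beta}(\overline\omega;\R^n)$ for some $0<\beta<1$.
\end{theorem}

\begin{proof}
Let $Q={]}0,1[^r\times\omega$ and $\Gamma_Q={]}0,1[^r\times\gamma$. We first recall why
\begin{equation}\label{rigid}
\int_Q|\nabla\varphi|^2\,dx\le c_3\int_Q\dist^2(I+\nabla\varphi,SO(n))\,dx
\end{equation}
for all $\varphi\in H^1(Q;\R^n)$ that vanish on $\Gamma_Q$. Denote the last integral by $d^2$. By rigidity and the Poincar\'e and trace inequalities, there exist $R\in SO(n)$ and $a\in\R^n$ with
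$$
\|I+\nabla\varphi-R\|_{L^2(Q)}+\|x-Rx-a\|_{L^2(\Gamma_Q)}\le Cd.
$$
The affine hull of $\Gamma_Q$ contains a hyperplane, so $|(I-R)\xi|\le Cd$ for $n-1$ orthonormal vectors $\xi$. Rotations commute with the vector product of $n-1$ vectors. Hence $|I-R|\le Cd$, which proves \eqref{rigid}.

Let $\eta=c_W/(8c_3)$. Choose $\rho\in{]}0,\frac14]$ such that the oscillation of $W''$ on $\{|F-I|\le2\rho\}$ is at most $\eta$, and take $\varepsilon\le\rho$. Let $v\in W^{1,p}(Q;\R^n)$ have finite energy, with $v(x)=x$ on $\Gamma_Q$, and set $H=\nabla(v-u_\infty)$. Note that $W'(I)=0$. Where $|H|\le\rho$, we compare the Taylor formulas at $\nabla u_\infty$ and at $I$, and obtain $E[v]\ge W(I+H)-\eta|H|^2$. Where $|H|>\rho$, we use $\dist(I+H,SO(n))\le\dist(\nabla v,SO(n))+\varepsilon$ to get
$$
E[v]\ge\frac12W(\nabla v)+\frac{c_W}4\dist^2(I+H,SO(n))-C\varepsilon^2-C\varepsilon|H|,
$$
where $C$ depends only on $W$. We fix $\varepsilon$ so small that $C\varepsilon^2+C\varepsilon|H|\le\eta|H|^2$ for $|H|>\rho$. In both cases,
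$$
E[v]\ge\frac{c_W}4\dist^2(I+H,SO(n))-\eta|H|^2+\frac12W(\nabla v){\bf1}_{\{|H|>\rho\}}.
$$
By \eqref{rigid} and Poincar\'e's inequality, there exists $c_0>0$ such that
$$
\int_QE[v]\,dx\ge\int_Q\Bigl[\eta|H|^2+\frac12W(\nabla v){\bf1}_{\{|H|>\rho\}}\Bigr]\,dx\ge c_0\int_QD[v]\,dx.
$$
Summing over the translates of $Q$ gives \eqref{stable}. For $v=x+z(x'')$, the left-hand side equals $J_\infty(z)-J_\infty(w)$ by \eqref{equil}. Hence $w$ is the unique solution of ${\cal P}_\infty$.

If $f=0$, we take $w=0$. In the smooth case, we use the classical implicit function argument, see \cite{Ciarlet}. With $\nu$ the unit normal to $\partial\Omega_\infty$, the map
$$
z\mapsto\bigl(-\operatorname{div}W'(I+\nabla z),\ W'(I+\nabla z)\nu\bigr)
$$
is smooth from a neighborhood of $0$ in $V\cap C^{2,\beta}(\overline\omega)$ into $C^{0,\beta}(\overline\omega)\times C^{1,\beta}(\partial\omega\setminus\gamma)$, and vanishes at $0$. By \eqref{natural}, $W''(I)[G,G]\ge\frac{c_W}2|G+G^T|^2$, so the linearized problem is coercive by Korn's inequality. The Dirichlet and Neumann conditions hold on different components of $\partial\omega$. The Lax--Milgram lemma and Schauder theory \cite{ADN} therefore show that the derivative at $0$ is an isomorphism. For small $f$, we thus obtain a solution of \eqref{equil} with $\|w\|_{C^{2,\beta}}\le C\|f\|_{C^{0,\beta}}$, where $C$ does not depend on $f$. It has a compactly supported extension with small $C^2$ norm, for which $x+w(x'')$ is an orientation-preserving diffeomorphism of $\R^n$.
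\end{proof}

Stability is not restricted to small strains. Clamping the lateral surface in the position $F_0x$, with $F_0\in\Mp$, amounts to replacing $W$ by $W_0(F)=W(F_0F)$. This energy is singular if $W$ is.

\begin{theorem}\label{prestrain}
Let $W$ be given by \eqref{ogden}, $F_0\in\Mp$, $\gamma=\partial\omega$ and $f=0$. Then the identity is a stable regular equilibrium for $W_0$.
\end{theorem}

\begin{proof}
Equation \eqref{equil} holds because $W_0'(I)$ is constant. The function $X\mapsto\tr X^{p/2}$ is convex on nonnegative symmetric matrices. With $X_0=F_0^TF_0$, we thus have
$$
\tr(G^TG)^{p/2}\ge\tr X_0^{p/2}+\tfrac p2X_0^{p/2-1}:(G^TG-X_0).
$$
The right-hand side is a uniformly convex quadratic function of $G$, and equality holds at $G=F_0$. All the other terms of $W$ are polyconvex. Hence there exist $c>0$ and an affine function $N$ of the minors of $F$, with $N(I)=0$, such that
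$$
Z(F):=W_0(F)-W_0(I)-N(F)\ge c|F-I|^2.
$$
Since $p>n$, we also have $Z\ge\frac12W_0-C$. These two bounds imply that $\min\{1,|F-I|^2\}(1+W_0(F))\le CZ(F)$. Minors are null Lagrangians, so ${\cal E}(v)=\int_{\Omega_\infty}Z(\nabla v)\,dx$ for $v\in{\cal A}$. Poincar\'e's inequality now gives \eqref{stable}.
\end{proof}

\section{Convergence rates}

We can now prove the Saint-Venant principle. Corollary \ref{caccio} is used twice. The first application has a rate that depends on the end data, and only serves to show that the displacement is at most $1$ outside a boundary layer. The second then gives a rate that does not depend on the data.

\begin{theorem}\label{main}
Assume (A), (B) or (C), and let $u_\infty$ be a stable regular equilibrium. There exists $\alpha>0$, and for each $M\ge2$ there exists $L(M)>0$, with the following property. For all $\ell>L(M)$ and all end data $u_0\in{\cal A}$ satisfying \eqref{data}, every minimizer $u_\ell$ of ${\cal P}_\ell$ satisfies
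\begin{equation}\label{SV}
\int_{\Omega_t}D[u_\ell]\,dx\le e^{-\alpha(\ell-L(M)-t)}\quad\text{for all }0<t\le\ell-L(M).
\end{equation}
Moreover, $L(M)\le CM^{1/p}\ln M$ in case (B) and $L(M)\le C\ln M$ in case (C).
\end{theorem}

\begin{proof}
With the constants $K_b$ of Corollary \ref{caccio}, we set $\alpha_b=1/(8bK_b)$ and $\alpha=\alpha_1$. We write $h(t)=\int_{\Omega_t}D[u_\ell]\,dx$.

Consider first cases (A) and (B). Let
\begin{gather*}
b=(c_1c_2M)^{1/p},\qquad L_1=4b+\alpha_b^{-1}\ln(2c_1c_2M),\\
L(M)=L_1+(5+\kappa)b+6+\alpha^{-1}\ln(2c_2M).
\end{gather*}
By \eqref{morrey} and \eqref{coarse}, we have $\mu\le b$ in all of $\Omega_\infty$, so that \eqref{displacement} holds for every $t$. Since $\ell-L_1>5b$, Corollary \ref{caccio} applies for all $t\in[\ell-L_1,\ell-4b]$. Lemma \ref{iteration} then gives
$$
h(\ell-L_1)\le2c_2Me^{-\alpha_b(L_1-4b)}=1/c_1.
$$
Using \eqref{morrey} again, we see that $\mu\le1$ in $\Omega_{\ell-L_1-1}$.

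Let $T=\ell-L_1-1-\kappa b$ and $4<t\le T$. Outside $\Omega_{\ell-L_1-1}$, we have $d_t\ge\kappa b$, hence $\mu\le d_t/\kappa$. It follows that $\mu\le1+d_t/\kappa$ everywhere, which is \eqref{displacement} with $1$ in place of $b$. Since $T\le\ell-4$, Corollary \ref{caccio} applies with the constant $K_1$ for all such $t$. If now $0<t\le\ell-L(M)$, then $t+5\le T$, and Lemma \ref{iteration} on $[t+5,T]$ yields
\begin{equation}\label{last}
h(t)\le h(t+5)\le2c_2Me^{-\alpha(T-t-5)}\le e^{-\alpha(\ell-L(M)-t)}.
\end{equation}
In case (B), $K_b$ does not depend on $b$, so that $\alpha_b^{-1}\le Cb$ and $L(M)\le CM^{1/p}\ln M$.

In case (C), Corollary \ref{caccio} applies directly with $b=1$. We obtain \eqref{last} with $T=\ell-4$ and $L(M)=9+\alpha^{-1}\ln(2c_2M)$.
\end{proof}

By Lemma \ref{basic} and \eqref{dicho}, the left-hand side of \eqref{SV} controls $\|u_\ell-u_\infty\|^p_{W^{1,p}(\Omega_t)}$. It also controls the measure and the stored energy of the part of $\Omega_t$ where $|\nabla(u_\ell-u_\infty)|>\delta$, which contains all the points of $\Omega_t$ where the Jacobian is close to $0$.

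Combining Theorems \ref{small} and \ref{main}, we obtain the ``$\ell\to+\infty$'' convergence in its usual form. This covers in particular the model case of the introduction with a small body force.

\begin{corollary}\label{usual}
Assume (A), (B) or (C), and \eqref{natural}. Let $\omega$ be of class $C^\infty$, $\gamma$ a union of connected components of $\partial\omega$, and $f$ small enough in $C^{0,\beta}(\overline\omega;\R^n)$. Then ${\cal P}_\infty$ has a unique solution $w$. Let $u_\infty=x+w$, and let $u_\ell$ be minimizers of ${\cal P}^0_\ell$, or more generally of ${\cal P}_\ell$ with end data such that $M=O(\ell^{r-1})$. Then, for $\ell$ large enough,
$$
\|u_\ell-u_\infty\|^p_{W^{1,p}(\Omega_{\ell/2})}\le C\int_{\Omega_{\ell/2}}D[u_\ell]\,dx\le Ce^{-\alpha\ell/4}.
$$
\end{corollary}

\begin{proof}
In case (A), $M$ can be taken constant. In case (B), we have $r-1<p$. Hence $L(M)=o(\ell)$ in all three cases, and we apply \eqref{SV} with $t=\ell/2$. For ${\cal P}^0_\ell$, we take $u_0(x)=x+\chi_0(|x'|-\ell)w(x'')$, where $\chi_0$ is a fixed smooth function with $\chi_0(0)=0$ and $\chi_0=1$ outside $[-1,1]$. For small $f$, we have $|\nabla u_0-I|\le\frac12$, so that $M=O(\ell^{r-1})$.
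\end{proof}

The stability hypothesis is close to necessary. Suppose that ${\cal E}(v)<0$ for some $v\in{\cal A}$, and take $u_0=u_\infty$. Using disjoint translates of $v-u_\infty$, we find ${\cal E}(u_\ell)\le-c\ell^r$ for some $c>0$ and all large $\ell$. On the other hand, $E[u_\ell]\ge-C$ by \eqref{coercive}, so that \eqref{SV} and Lemma \ref{basic} would give ${\cal E}(u_\ell)\ge-C\ell^{r-1}$. Thus \eqref{SV} cannot hold unless ${\cal E}\ge0$ on ${\cal A}$.

\section{Extensions and remaining cases}

The geometric conditions in (A) and (B) only need to hold up to a smooth diffeomorphism $\Xi$ of $\R^{n-r}$ that is the identity outside a compact set. It suffices to conjugate $\Theta$ and $\Psi_i$ by $(x',x'')\mapsto(x',\Xi(x''))$ in the proof of Theorem \ref{cutoff}. This leaves $x'$ unchanged, and \eqref{distortion} still holds with $K=Ce^{2\mu(x)}$ in case (A) and $K=C$ in case (B). For $n=3$, Theorem \ref{main} therefore applies to every beam with a smooth, simply connected cross-section, clamped either on its whole lateral surface or along one longitudinal strip. The choice of a ball for $B_\ell$ is not restrictive either, since a minimizer on a larger set is also a minimizer on $\Omega_\ell$ for its own end values.

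We have not imposed injectivity. In case (B), one may restrict ${\cal A}$ to those $u$ for which the extension of $g$ to $\R^r\times\widetilde\omega$ is injective outside a null set, which also forbids penetration into the support. Conjugation preserves this property, so Theorem \ref{main} holds for the minimizers of the constrained problem as well.

For singular energies, the method has the following limitations. It uses $p>n$ in order to bound the displacement, which excludes neo-Hookean and Mooney--Rivlin materials. The end data must have a finite energy continuation $u_0$ that returns to $u_\infty$. In case (A), this is what closes the tip of the cone. For a slab clamped on both faces with $r\ge2$, or a tube clamped on both sides, neither of our two constructions is available. We then only have \eqref{coarse}, which gives convergence in the mean over $\Omega_\ell$ when $M=o(\ell^r)$.

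Finally, both constructions extend $g$ by the identity across $\Gamma$, and thus need $\gamma\ne\emptyset$. We do not know how to prove exponential decay for the minimizers of a general singular energy when the lateral surface is entirely free.

\end{document}
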